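\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{Online Edge Coloring under Vertex Arrivals\\
from Birkhoff's Theorem and Markov's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saberi and Wajc proved that general graphs of maximum degree $\Delta=\omega(\log n)$ can be edge colored online, under adversarial vertex arrivals, with $(1.897+o(1))\Delta$ colors. We give a short, elementary proof of the stronger bound $\Delta+O(\Delta^{2/3}\log^{1/3}n)$. The algorithm applies Birkhoff's theorem once per vertex. The analysis is one induction followed by Markov's inequality.
\end{abstract}

\section{Introduction}

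The vertices of a simple graph $G$ arrive one at a time. Each vertex reveals its edges to earlier vertices. These edges must be colored at once and irrevocably, so that edges sharing an endpoint get different colors. As in \cite{SW}, the number of vertices $n$ and the maximum degree $\Delta$ are known, and an adversary fixes the graph and the arrival order in advance. Every coloring needs at least $\Delta$ colors, and the greedy algorithm uses at most $2\Delta-1$.

\paragraph{Previous results.}
Bar-Noy, Motwani and Naor \cite{BMN} showed that greedy is optimal for small $\Delta$, and conjectured that it can be beaten when $\Delta=\omega(\log n)$. Saberi and Wajc \cite{SW} proved this for vertex arrivals. Their main theorem gives an algorithm that is $(1.897+o(1))$-competitive with high probability on general graphs with $\Delta=\omega(\log n)$.

Stronger results followed, all valid even when edges arrive one at a time. Kulkarni, Liu, Sah, Sawhney and Tarnawski \cite{KLSST} achieved the ratio $\frac{e}{e-1}+o(1)$. Blikstad, Svensson, Vintan and Wajc \cite{BSVW24} achieved $1+o(1)$; their bounds give
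\begin{equation}\label{eq:known}
\Delta+O\bigl(\Delta^{3/4}\log^{1/2}\Delta+\Delta^{2/3}\log^{1/3}n\bigr)
\end{equation}
colors. The same authors \cite{BSVW25} later obtained the ratio $1+o(1)$ deterministically for $\Delta=\omega(\log n)$, and with randomization for $\Delta=\omega(\sqrt{\log n})$.

In the special case of bipartite graphs in which only one side arrives online, the ratio $1+o(1)$ is due to Cohen, Peng and Wajc \cite{CPW}. For that case, Blikstad et al.\ \cite{SOSA} gave a simple algorithm using $\Delta+O(\Delta^{2/3}\log^{1/3}n)$ colors. These one-sided results do not cover the setting of \cite{SW}.

\paragraph{This paper.}
We prove the following.

\begin{theorem}\label{thm:main}
Let $r\ge1$ be an integer and let $k=\Delta+2r$. On any $n$-vertex graph of maximum degree $\Delta$ under vertex arrivals, the algorithm of Section~\ref{sec:alg} either aborts or properly colors all edges with at most $k$ colors. It aborts with probability at most
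\[
nk\exp\left(-\frac{r^3}{8k^2}\right).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For every constant $a>0$, there is an online edge coloring algorithm for general graphs under vertex arrivals that uses $\Delta+O(\Delta^{2/3}\log^{1/3}n)$ colors with probability at least $1-2n^{-a}$. For $\Delta=\omega(\log n)$ it is therefore $(1+o(1))$-competitive with high probability, which implies the main theorem of \cite{SW}.
\end{corollary}

\begin{proof}
Let $r=\lceil(32(a+2)\Delta^2\ln n)^{1/3}\rceil$. If $2r>\Delta$, greedy uses fewer than $\Delta+2r$ colors. Otherwise $k\le2\Delta\le2n$, and the abort probability in Theorem~\ref{thm:main} is at most $2n^2\exp(-r^3/(32\Delta^2))\le2n^{-a}$. After an abort, continue greedily with new colors, so that the output is always a proper coloring.
\end{proof}

\paragraph{What is new and what is borrowed.}
We start from the idea of the one-sided algorithm \cite{SOSA}. It colors all new edges with one random matching, so that each edge gets a uniformly random available color of its earlier endpoint. Its analysis shows that the availability of a color is negatively correlated across the offline vertices.

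In a general graph, an arriving vertex later plays the role of an offline vertex. If it keeps all the colors it has not used, then its chance of keeping a given color depends on its neighbors' histories, and it inherits their correlations.

The new idea is that \emph{the arriving vertex draws its future colors in the same random matching, through dummy requests that are uniform on the whole palette}. It then keeps each color with a fixed probability, whatever the history. Some positive correlation remains, but it costs only a factor $1+1/r$ per edge (Lemma~\ref{lem:product}). This is small enough for a direct moment bound, in which we apply Markov's inequality to an elementary symmetric polynomial, a device of Schmidt, Siegel and Srinivasan \cite{SSS}.

As a by-product, Corollary~\ref{cor:main} removes the term $\Delta^{3/4}\log^{1/2}\Delta$ from \eqref{eq:known} for vertex arrivals. To our knowledge this bound is new for general graphs. It improves on \eqref{eq:known} when, for example, $\Delta\ge\log^4n$.

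\section{The algorithm}\label{sec:alg}

The only outside result we use is Birkhoff's theorem \cite{Birkhoff}: a nonnegative square matrix whose rows and columns all sum to $1$ is a convex combination of permutation matrices. We use it in the following form, where $[k]=\{1,\dots,k\}$.

\begin{fact}\label{fact:birkhoff}
Let $m<k$, and let $\mu_1,\dots,\mu_m$ be probability distributions on $[k]$ with $\sum_i\mu_i(c)\le1$ for every $c\in[k]$. Then one can sample \emph{distinct} colors $c_1,\dots,c_m$ so that each $c_i$ has distribution $\mu_i$.
\end{fact}

\begin{proof}
Take the $\mu_i$ as the rows of a matrix. Append $k-m$ identical rows with entry $(1-\sum_i\mu_i(c))/(k-m)$ in column $c$. Now all rows and columns sum to $1$. Sample a permutation from the resulting convex combination, and let $c_i$ be the column it assigns to row $i$.
\end{proof}

The palette is $[k]$, where $k=\Delta+2r$. Each vertex $u$ that has arrived holds a list $L_u\subseteq[k]$ of colors for its future edges. A \emph{request} is a probability distribution on $[k]$.

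\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
When a vertex $v$ arrives, let $N$ be its set of earlier neighbors and let $d=|N|$.
\begin{enumerate}
\item For each $u\in N$, make one request that is uniform on $L_u$. Also make $k-r-d$ \emph{dummy} requests, each uniform on $[k]$.
\item If the requests put total probability greater than $1$ on some color, abort. Otherwise give the requests distinct colors by Fact~\ref{fact:birkhoff}, using fresh randomness.
\item For each $u\in N$, give the edge $uv$ the color of $u$'s request, and delete that color from $L_u$. Let $L_v$ be the set of colors given to the dummy requests.
\end{enumerate}
\end{minipage}}
\end{center}

A list never contains a color already used at its vertex, and the edges colored in one step get distinct colors. So the coloring is proper. Moreover, if $u$ has arrived and $j$ of its edges have been colored, then
\begin{equation}\label{eq:size}
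|L_u|=k-r-j\ge r.
\end{equation}
In particular, no list is ever empty. It remains to bound the probability of aborting.

\section{The analysis}\label{sec:analysis}

Fix a color $c$. For a vertex $u$ that has not yet arrived, put $L_u=[k]$. At any time, define the \emph{weight} of $u$ as
\[
W_u=\begin{cases}k/|L_u|&\text{if }c\in L_u,\\ 0&\text{otherwise.}\end{cases}
\]
If the algorithm aborts, set all weights to $0$ from then on. Every weight starts at $1$ and, by \eqref{eq:size}, never exceeds $k/r$. Since lists only shrink, a weight that reaches $0$ stays there.

\begin{lemma}\label{lem:product}
Let $S$ be a nonempty set of vertices. After any fixed number of arrivals,
\[
\E\prod_{u\in S}W_u\le(1+1/r)^{e(S)},
\]
where $e(S)$ is the number of edges revealed so far with both ends in $S$.
\end{lemma}

\begin{proof}
We use induction on the number of arrivals. Initially both sides equal $1$. Consider the arrival of $v$, with $N$ and $d$ as in the algorithm, and let $T=S\cap N$. Let $P$ and $P'$ be the values of the product before and after this step. The count $e(S)$ is unchanged if $v\notin S$, and grows by $|T|$ if $v\in S$. So it suffices to show that, conditioned on any history before the step,
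\[
\E P'\le P\quad\text{if }v\notin S,
\qquad\qquad
\E P'\le(1+1/r)^{|T|}P\quad\text{if }v\in S.
\]

The history determines $P$ and whether the algorithm aborts at $v$. If $P=0$ or the algorithm aborts, then $P'=0$. So assume neither happens. Then $c\in L_u$ for all $u\in S$, and only the weights of $v$ and of the vertices in $T$ can change in the product. For $u\in T$, the request of $u$ gets $c$ with probability $p_u=1/|L_u|$. If it does, $W_u$ drops to $0$. If it does not, $W_u$ is multiplied by
\[
\frac{1}{1-p_u}=\frac{|L_u|}{|L_u|-1}\le1+\frac1r,
\]
where the inequality is \eqref{eq:size} applied to the new list.

\emph{Case $v\notin S$.} At most one request gets $c$. Hence all vertices of $T$ keep $c$ with probability $1-\sum_{u\in T}p_u\le\prod_{u\in T}(1-p_u)$, and
\[
\E P'=P\cdot\frac{1-\sum_{u\in T}p_u}{\prod_{u\in T}(1-p_u)}\le P.
\]

\emph{Case $v\in S$.} Each dummy request gets $c$ with probability $1/k$, and these events are disjoint. So the new list $L_v$, which has size $k-r-d$, contains $c$ with probability $(k-r-d)/k$. The new weight $W_v'$ therefore has mean $1$. The old weight of $v$ was $1$, so $P'\le(1+1/r)^{|T|}\,P\,W_v'$. Taking expectations gives the claim.
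\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a vertex $v$ as well as the color $c$, and consider the weights just before $v$ arrives. If the algorithm is still running, the requests of this step put total probability
\[
\frac1k\Bigl(\sum_{u\in N}W_u+k-r-d\Bigr)
\]
on $c$. So $c$ causes an abort at $v$ only if
\begin{equation}\label{eq:bad}
\sum_{u\in N}W_u>d+r.
\end{equation}
Let $s=\lceil r^2/(2k)\rceil$, so that $s-1\le r^2/(2k)\le s$. Define
\[
Y=\sum_{(u_1,\dots,u_s)}W_{u_1}W_{u_2}\cdots W_{u_s},
\]
where the sum is over ordered $s$-tuples of distinct vertices of $N$. There are at most $d^s$ tuples. Since $G$ is simple, each spans at most $\binom s2$ edges. By Lemma~\ref{lem:product},
\[
\E Y\le d^s e^{s(s-1)/(2r)}\le d^s e^{sr/(4k)}.
\]

Now suppose that \eqref{eq:bad} holds. Any $s-1$ or fewer vertices have total weight at most $(s-1)k/r\le r/2$, so the other vertices of $N$ have total weight at least $d+r/2$. Summing over $u_s$, then over $u_{s-1}$, and so on, gives $Y\ge(d+r/2)^s$.

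Since $d+r/2\le k$, we have $\frac{d}{d+r/2}\le1-\frac{r}{2k}\le e^{-r/(2k)}$. By Markov's inequality, \eqref{eq:bad} therefore has probability at most
\[
\frac{\E Y}{(d+r/2)^s}\le e^{-sr/(2k)}\,e^{sr/(4k)}=e^{-sr/(4k)}\le e^{-r^3/(8k^2)}.
\]
A union bound over the $nk$ pairs $(v,c)$ completes the proof.
\end{proof}

\section{Comparison with earlier proofs}

The proofs in \cite{SW,KLSST,BSVW24} all go through the reduction of \cite{CPW} from edge coloring to online matching. That reduction peels off matchings in phases, controls the remaining degrees with Chernoff bounds, and colors the leftover edges greedily. Each proof then has to construct and analyze an online matching algorithm.
\begin{itemize}
\item Saberi and Wajc \cite{SW} use a two-choice rounding scheme, analyzed through negative association and covariance estimates. They also need the recursive reduction of Karloff and Shmoys \cite{KS} to bipartite graphs.
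\item Kulkarni et al.\ \cite{KLSST} subsample to locally tree-like graphs and prove correlation decay.
\item Blikstad et al.\ \cite{BSVW24}, in what we regard as the simplest earlier proof, use history-dependent matching probabilities with a truncation rule. They bound the step size and observed variance of a martingale over a two-hop neighborhood, and apply Freedman's inequality.
\end{itemize}
The algorithm of \cite{BSVW25} avoids the reduction. It needs capped edge--color probabilities, a backup palette, and several martingales to control the drift caused by the caps.

The present proof has no reduction, phases, truncation or cleanup stage, and it quotes no Chernoff or martingale inequality. It does rely on seeing all edges from a vertex to earlier vertices at once. So it does not recover the edge-arrival theorems of \cite{KLSST,BSVW24,BSVW25}. It also bypasses, and does not reprove, the auxiliary theorem of \cite{SW} on rounding arbitrary bipartite fractional matchings.

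\begin{thebibliography}{10}

\bibitem{BMN}
A.~Bar-Noy, R.~Motwani and J.~Naor.
The greedy algorithm is optimal for on-line edge coloring.
\emph{Information Processing Letters} 44(5):251--253, 1992.

\bibitem{Birkhoff}
G.~Birkhoff.
Tres observaciones sobre el \'algebra lineal.
\emph{Univ.\ Nac.\ Tucum\'an Rev.\ Ser.\ A} 5:147--151, 1946.

\bibitem{SOSA}
J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc.
Simple and asymptotically optimal online bipartite edge coloring.
\emph{SOSA} 2024. arXiv:2311.04574.

\bibitem{BSVW24}
J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc.
Online edge coloring is (nearly) as easy as offline.
\emph{STOC} 2024. arXiv:2402.18339.

\bibitem{BSVW25}
J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc.
Online edge coloring: sharp thresholds.
\emph{FOCS} 2025. arXiv:2507.21560.

\bibitem{CPW}
I.~R.~Cohen, B.~Peng and D.~Wajc.
Tight bounds for online edge coloring.
\emph{FOCS} 2019. arXiv:1904.09222.

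\bibitem{KS}
H.~J.~Karloff and D.~B.~Shmoys.
Efficient parallel algorithms for edge coloring problems.
\emph{Journal of Algorithms} 8(1):39--52, 1987.

\bibitem{KLSST}
J.~Kulkarni, Y.~P.~Liu, A.~Sah, M.~Sawhney and J.~Tarnawski.
Online edge coloring via tree recurrences and correlation decay.
\emph{STOC} 2022.

\bibitem{SW}
A.~Saberi and D.~Wajc.
The greedy algorithm is \emph{not} optimal for on-line edge coloring.
\emph{ICALP} 2021. arXiv:2105.06944.

\bibitem{SSS}
J.~P.~Schmidt, A.~Siegel and A.~Srinivasan.
Chernoff--Hoeffding bounds for applications with limited independence.
\emph{SIAM Journal on Discrete Mathematics} 8(2):223--250, 1995.

\end{thebibliography}

\end{document}
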